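\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\kk{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Sc{\mathscr{S}}
\def\Oc{\mathcal{O}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Uc{\mathcal{U}}
\def\cb{\mathbf{c}}
\def\bb{\mathbf{b}}
\def\Ext{\mathrm{Ext}}
\def\End{\mathrm{End}}

\title{Square matrix representations for parametrizations\\ with multiple base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let a surface of degree $N$ in $\PP^3$, with equation $F$, be properly parametrized by ternary forms of degree $d$. Assume that the base points have multiplicity at most $\mu$ and that the infinitely near ones are simple. Their number and position are arbitrary, and they need not be local complete intersections. We prove that a power of $F$ is the determinant of a square matrix of moving planes of size at most $\max\{112N,\,8N+80\mu d\}$. We deduce that $F^{200\mu^2}$ is such a determinant, whatever the degree. The same proof bounds the Ulrich complexity of these surfaces, in any projective space, in terms of $\mu$ alone. The ground field is algebraically closed of characteristic zero.
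\end{abstract}

\section{Introduction}

A rational surface is usually given by a parametrization, but many questions about it are easier to answer from an equation. Since the implicit equation is large, it is often replaced by a matrix whose rank drops exactly along the surface. The most convenient matrices are square and have linear entries. Intersecting the surface with a line is then a generalized eigenvalue problem.

\begin{defn}
Let $F$ be the equation of an irreducible projective hypersurface. A \emph{square representation} of \emph{exponent} $k$ is a square matrix $M$ of linear forms with $\det M=F^k$.
\end{defn}

For a properly parametrized plane curve, the linear syzygies of the parametrization give a square representation of exponent one. This is the method of moving lines of Sederberg and Chen \cite{SC95}. For surfaces, exponent one is not always possible, and there are three ways to relax the problem.
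\begin{itemize}
\item One may admit quadratic entries. This is the method of moving planes and quadrics \cite{CGZ00,BCD03,KD06,BC21}.
\item One may admit rectangular matrices. This is the method of approximation complexes \cite{BJ03,BC05}, which Botbol, Dickenstein and Dohm \cite{BDD09} extended to toric parametrizations. A recent variant is \cite{CW26}.
\item One may keep the matrix square and linear, and admit an exponent $k>1$.
\end{itemize}
The standard hypothesis for the first two methods is that the base points are local complete intersections. This already excludes a general base point of multiplicity two.

The third option leads to the Ulrich sheaves of Eisenbud, Schreyer and Weyman \cite{ESW03}. Every hypersurface has a square representation \cite{HUB91}, so the issue is the exponent. For general surfaces it must grow with the degree (see Example~\ref{ex:three}). For a smooth rational surface with hyperplane class $H$, Casnati \cite{Ca17} constructed an Ulrich bundle of rank two when $h^1(H)=0$. Coskun and Huizenga \cite{CH20} did so for large multiples of any polarization. Base points in special position can make $h^1(H)$ large, and Anghel and Chindea \cite{AC26} showed that Casnati's construction cannot work without his hypothesis. In characteristic $p$, Pine \cite{Pi26} obtained Ulrich bundles on all smooth surfaces, of rank $2p^{2e}$ with $e\gg0$. Over $\mathbb C$, some smooth surfaces have none \cite{An26}.

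We show here that the exponent is controlled by the multiplicities of the base points, regardless of their number and position. Let $d$ be the degree of a proper parametrization, $N$ the degree of the surface and $\mu$ the largest multiplicity of a base point, and assume that all infinitely near base points are simple. Then every multiple $r$ of $8$ with
\[
r\ \ge\ \max\{112,\ 80\mu d/N\}
\]
is the exponent of a square representation by moving planes. In particular the exponent $200\mu^2$ always occurs, and so does a size of at most $112d^2$. As far as we know, no bound independent of the degree was available for multiple base points in arbitrary position. We do not know whether exponent two always suffices.

The proof uses a pencil of lines to turn the problem into a vanishing statement on $\PP^1$; this is set up in Section~\ref{sec:setting}. In Section~\ref{sec:tools} we prove a positivity inequality by reduction modulo $p$. We then show that a failure of the vanishing is detected by a single quotient bundle, after fewer local modifications than the rank of that quotient. These two facts give the vanishing, Theorem~\ref{thm:vanishing}. Section~\ref{sec:matrix} derives the Ulrich sheaf and the matrix (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Section~\ref{sec:proper} gives the bound in terms of $\mu$ alone, Section~\ref{sec:examples} contains examples, and Section~\ref{sec:final} lists what remains open.

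\section{The parametrization and a ruling}\label{sec:setting}

Let $\kk$ be algebraically closed of characteristic zero. We consider a rational map
\[
f=(f_1:\dots:f_m):\PP^2\dashrightarrow\PP^{m-1}
\]
given by forms of degree $d$ without common factor, and generically finite onto a surface $\Sc$. Implicitization is the case $m=4$.

Base points include the infinitely near ones. The \emph{multiplicity} of a base point is the multiplicity there of (the strict transform of) a general curve $\sum\lambda_if_i=0$. A base point is \emph{simple} if its multiplicity is one. We put
\[
N=\deg(f)\deg(\Sc)=d^2-\sum_{p}\mathrm{mult}(p)^2,
\]
and we let $\mu$ be the largest multiplicity, with $\mu=1$ if there is no base point. We make two assumptions.
\begin{itemize}
\item[(A1)] $N\ge2$. This only excludes proper parametrizations of a plane.
\item[(A2)] Every infinitely near base point is simple.
\end{itemize}
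Condition (A2) holds, for instance, if at each base point in $\PP^2$ the terms of lowest degree of the linear system have no common factor. It can always be achieved by a reparametrization (Remark~\ref{rem:noether}).

Let $p_1,\dots,p_n\in\PP^2$ be the base points of multiplicity $m_i\ge2$. Fix a general curve $C$ of the linear system. It is integral by Bertini's theorem, and $d\ge2$. Write
\[
d=2a+e,\quad e\in\{0,1\},\qquad a_i=m_i/2 .
\]
Let $o$ be a general point of $\PP^2$ if $e=0$, and a general point of $C$ if $e=1$. Choose affine coordinates $x,y$ such that the lines through $o$ are $x=\text{const}$ and the line at infinity, and such that the points $p_i=(x_i,y_i)$ are finite. The $x_i$ are then distinct.

Let $X$ be the blow-up of $o,p_1,\dots,p_n$, with exceptional curves $E_o,E_1,\dots,E_n$, and let $\ell$ be the pull-back of the line at infinity. The function $x$ defines a ruling $\pi:X\to\PP^1$ with fibre class $R=\ell-E_o$. The canonical class and the class $H$ of the strict transform of $C$ are
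\[
K_X=-2\ell-R+\sum E_i,\qquad H=2A,\qquad A=a\ell+\tfrac e2R-\sum a_iE_i .
\]
We have $H\cdot(R-E_i)\ge0$ and $H^2\ge N-1\ge N/2$. Hence
\begin{equation}\label{eq:numerics}
1\le a_i\le\min\{a,\mu/2\},\qquad A^2\ge N/8,\qquad A^2+\sum a_i^2=a^2+ae\ge a^2 .
\end{equation}

\subsection{The filtrations defined by the base points}

Let $V$ be the $\kk(x)$-vector space of polynomials in $y$ of degree less than $a$. It is the generic fibre of the vector bundle
\[
\overline V=\pi_*\Oc_X((a-1)\ell)=\bigoplus_{j=0}^{a-1}\Oc_{\PP^1}\big((a-1-j)\infty\big)\,y^j .
\]
For $c\in\ZZ$, let $V_i^c$ consist of the elements of the stalk $\overline V_{x_i}$ that vanish to order at least $c$ at $p_i$. Thus $(x-x_i)V_i^c\subset V_i^{c+1}\subset V_i^c$.

Let $U\subset V$ be a $\kk(x)$-subspace and $Q=V/U$. By intersection, $U$ inherits a subbundle $\overline U\subset\overline V$ and lattices $U_i^c$. By taking images, $Q$ inherits a quotient bundle $\overline Q$ and lattices $Q_i^c$. For $W\in\{U,V,Q\}$ we put
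\[
h_i(W,c)=\dim_\kk W_i^c/W_i^{c+1}.
\]
This number lies between $0$ and $\dim W$, and it vanishes for $c<0$. Here and below, $\dim W$ is the dimension over $\kk(x)$.

\begin{defn}
Let $\Phi(w)$ be the area of $\{(\xi_1,\xi_2)\in[0,1]^2:\xi_1+\xi_2<w\}$. For $z\in\RR^n$ we set
\[
\lambda_i(W,z_i)=\sum_{c\ge0}h_i(W,c)\,\Phi(z_i-c),\qquad
\sigma(W,z)=\chi(\overline W)-\frac{1-e}2\dim W-\sum_{i=1}^n\lambda_i(W,z_i).
\]
\end{defn}

Explicitly, $\Phi(w)=w^2/2$ on $[0,1]$ and $\Phi(w)=1-(2-w)^2/2$ on $[1,2]$. Its values at $\frac12,1,\frac32$ are $\frac18,\frac12,\frac78$.

The function $\sigma$ is additive: $\sigma(V,z)=\sigma(U,z)+\sigma(Q,z)$. For $c\ge0$ we have $h_i(V,c)\le c+1$, and $\sum_{c\ge0}(c+1)\Phi(z_i-c)$ is the area of the triangle $\xi_1,\xi_2\ge0$, $\xi_1+\xi_2<z_i$. Since $\chi(\overline V)=a(a+1)/2$, it follows that
\begin{equation}\label{eq:sigmaV}
\sigma(V,z)\ \ge\ \tfrac12\Big(a^2+ae-\sum z_i^2\Big).
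\end{equation}

\section{Cohomological tools}\label{sec:tools}

\subsection{An inequality from characteristic $p$}

The weights $\Phi(z_i-c)$ come from the splitting of a Frobenius direct image into monomials, familiar from toric geometry \cite{Th00}. Frobenius direct images are also the source of the Ulrich bundles in \cite{Pi26}. We use them only to prove an inequality, so their large rank does not affect our bounds.

\begin{lem}\label{lem:frob}
Let $z\in\RR^n$, $t\in\RR$ and $D=a\ell+(\frac e2-t)R-\sum z_iE_i$. If $D\cdot A\ge0$, then every subspace $U\subset V$ satisfies
\[
\sigma(U,z)-t\dim U\ \le\ \frac{(D\cdot A)^2}{2A^2}.
\]
\end{lem}

\begin{proof}
The points $p_i$, the curve $C$ and a basis of $U$ are defined over a finitely generated subring of $\kk$. After inverting an element of this ring, reduction modulo any maximal ideal keeps the $x_i$ distinct and keeps $C$ geometrically integral, with the same degree and multiplicities. By generic freeness we may assume that it also preserves $\dim U$, $\chi(\overline U)$ and the finitely many $h_i(U,c)$ with $0\le c<z_i$. So we may work over an algebraically closed field $k$ of characteristic $p>0$.

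Let $q$ be a power of $p$. Let $P$ be the span of the monomials $x^\alpha y^\beta$ with $0\le\alpha,\beta<q$, on which we let $\lambda\in k$ act as $\lambda^q$. These monomials form a basis of $k(x,y)$ over $k(x^q,y^q)$. Hence the semilinear map
\[
\Theta:U\otimes_kP\longrightarrow k(x)[y],\qquad v\otimes g\longmapsto v^qg,
\]
is injective.

Put $s=\frac e2-t$. Let $\Uc\subset U\otimes_kP$ be the vector bundle on $\PP^1$ that agrees with $\overline U\otimes_kP$ away from $x_1,\dots,x_n,\infty$ and has the stalks
\begin{align*}
\Uc_{x_i}&=\bigoplus_{\alpha,\beta}U_i^{\lceil z_i-(\alpha+\beta)/q\rceil}\otimes(x-x_i)^\alpha(y-y_i)^\beta,\\
\Uc_\infty&=\bigoplus_{\alpha,\beta}\overline U\big(\lfloor1+s-(\alpha+\beta)/q\rfloor\,\infty\big)_\infty\otimes x^\alpha y^\beta .
\end{align*}
The number of pairs $(\alpha,\beta)$ with $\lceil z_i-(\alpha+\beta)/q\rceil>c$ is $q^2\Phi(z_i-c)+O(q)$. The mean of $\lfloor1+s-\xi_1-\xi_2\rfloor$ on the unit square is $s-\frac12$. Therefore
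\[
h^0(\Uc)\ \ge\ \chi(\Uc)=q^2\big(\sigma(U,z)-t\dim U\big)+O(q).
\]

The map $\Theta$ sends a global section of $\Uc$ to a polynomial of degree less than $qa$ in $y$, of total degree at most $q(a+s)$, and of order at least $qz_i$ at $p_i$. Such a polynomial is a section of
\[
D_q=qa\,\ell+\lfloor qs\rfloor R-\sum\lceil qz_i\rceil E_i .
\]
As $k$ is perfect, $h^0(\Uc)\le h^0(X,D_q)$.

Finally, restrict $D_q-jH$ to the strict transform of $C$, for $j=0,1,\dots$. A line bundle of degree $\delta$ on an integral curve has at most $\max\{0,\delta+1\}$ independent sections. Thus
\[
h^0(X,D_q)\le\sum_{j\ge0}\max\{0,\,D_q\cdot H-jH^2+1\}=q^2\,\frac{(D\cdot H)^2}{2H^2}+O(q).
\]
We conclude by letting $q$ tend to infinity.
\end{proof}

\begin{cor}\label{cor:ineq}
Let $Q$ be a quotient of $V$ and $\tau=\dim Q/a$. For all $\varepsilon\in\RR^n$,
\[
\sigma\big(Q,(a_i+\varepsilon_i)_i\big)\ \ge\ \frac{\tau^2A^2}2-\sum_i\Big(\tau a_i\varepsilon_i+\frac{\varepsilon_i^2}2\Big).
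\]
\end{cor}

\begin{proof}
Write $Q=V/U$ and $z_i=a_i+\varepsilon_i$. Define $t$ by $ta=\tau A^2-\sum a_i\varepsilon_i$. Then $D\cdot A=(1-\tau)A^2$ and $\dim U=(1-\tau)a$. Lemma~\ref{lem:frob} gives
\[
\sigma(U,z)\le\tfrac12(1-\tau^2)A^2-(1-\tau)\sum a_i\varepsilon_i .
\]
By \eqref{eq:sigmaV}, $\sigma(V,z)\ge\frac12A^2-\sum a_i\varepsilon_i-\frac12\sum\varepsilon_i^2$. The claim follows by subtraction.
\end{proof}

\subsection{Descent to a fixed quotient}

We now imitate $\Uc$ in characteristic zero, with $P$ replaced by a space of small dimension. Fix a positive multiple $r$ of $8$, and let $B=\kk^r$ with basis $v_1,\dots,v_r$. Fix $\delta_1,\dots,\delta_r\in\{0,1\}$ with sum $r(1-e)/2$.

\begin{defn}
A \emph{pattern} is an array $\cb=(c_{ij})$ of nonnegative integers, for $1\le i\le n$ and $1\le j\le r$, with $\lceil a_i\rceil-2\le c_{ij}\le\lceil a_i\rceil$. To \emph{raise} the entry $c_{ij}$ is to replace it by $\lceil a_i\rceil$.

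A \emph{frame} is an array $\bb=(b_{ij})$ with $b_{ij}\in B\oplus(x-x_i)B$, such that $b_{i1}(x_i),\dots,b_{ir}(x_i)$ is a basis of $B$ for each $i$.

For a quotient $Q$ of $V$, let $Q(\cb,\bb)\subset Q\otimes_\kk B$ be the vector bundle on $\PP^1$ that agrees with $\overline Q\otimes B$ away from $x_1,\dots,x_n,\infty$ and has the stalks
\[
\bigoplus_jQ_i^{c_{ij}}\,b_{ij}\quad\text{at }x_i,\qquad\qquad
\bigoplus_j\overline Q(-\delta_j\infty)_\infty\otimes v_j\quad\text{at }\infty .
\]
\end{defn}

Frames form a dense open subset of an affine space. The stalk at $x_i$ contains $Q_i^{\lceil a_i\rceil}\otimes B$. So it does not depend on those $b_{ij}$ with $c_{ij}=\lceil a_i\rceil$, and it is unchanged if we add multiples of $(x-x_i)^2$ to the $b_{ij}$. The natural map $V(\cb,\bb)\to Q(\cb,\bb)$ is surjective, and
\begin{equation}\label{eq:chi}
\frac{\chi(Q(\cb,\bb))}r=\chi(\overline Q)-\frac{1-e}2\dim Q-\sum_i\sum_{c\ge0}h_i(Q,c)\,\frac{\#\{j:c_{ij}>c\}}r .
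\end{equation}

It is a known principle that inequalities for all quotients imply vanishing after a general twist of large rank \cite{Fa93,PR03,DM17}. In those results the rank of the twist grows with that of the given object, which for us is about $d/2$. The next proposition lets us avoid this. Its second half is a tangent space argument, analogous to the first step of a Wong sequence \cite{IKQS15}.

\begin{prop}\label{prop:descent}
Suppose that $H^1(V(\cb,\bb))\ne0$ for a general frame $\bb$. Then there are a nonzero quotient $Q$ of $V$ and a pattern $\cb'$, obtained from $\cb$ by raising fewer than $\dim Q$ entries, such that $\chi(Q(\cb',\bb))<0$.
\end{prop}

\begin{proof}
By Serre duality, $H^1(V(\cb,\bb))^*$ is the space of maps $\psi:V(\cb,\bb)\to\omega_{\PP^1}$. We regard these as $\kk(x)$-linear maps $V\otimes B\to\kk(x)\,dx$, and we put
\[
U(\cb,\bb)=\{w\in V:\ \psi(w\otimes v)=0\text{ for all such }\psi\text{ and all }v\in B\}.
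\]
By hypothesis this is a proper subspace of $V$. On a dense open set of frames the maps $\psi$ form a vector bundle. After shrinking this set, $U(\cb,\bb)$ has constant dimension, and the ratios of its Pl\"ucker coordinates are rational functions of $x$ and $\bb$.

\smallskip
\emph{Step 1: making the subspace independent of the frame.}
Suppose that these functions depend on the vector $b_{ij}$. Let $\cb'$ be obtained by raising $c_{ij}$. Then $V(\cb',\bb)\subset V(\cb,\bb)$, and so $U(\cb',\bb)\subset U(\cb,\bb)$. The smaller space does not depend on $b_{ij}$. Hence the inclusion is strict for general $\bb$.

We repeat this as long as possible. The codimension is at least one at the start, and it increases at each step. We thus reach a pattern $\cb'$ such that $U=U(\cb',\bb)$ is the same for all general $\bb$. The number of raised entries is less than the dimension of $Q=V/U$.

\smallskip
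\emph{Step 2: the quotient has no sections.}
Let $\bb$ be general and $\mathcal Q=Q(\cb',\bb)$. Every map $\psi:V(\cb',\bb)\to\omega_{\PP^1}$ factors through $\mathcal Q$, so $H^1(\mathcal Q)\ne0$. It remains to prove that $H^0(\mathcal Q)=0$.

Let $s\in H^0(\mathcal Q)$, and fix $\psi$, an index $i$ and a matrix $\xi\in\End(B)\otimes\kk[x]$. Deform the frame by replacing each $b_{ij}$ with $(1+t\xi)b_{ij}$ modulo $(x-x_i)^2$, for this $i$ only. The quotient $Q$ is fixed and $\bb$ is general, so $h^0$ is constant near $t=0$. Therefore $s$ extends to a family of sections $s(t)$, regular at $t=0$.

The derivative $\dot s$ at $t=0$ is a section of $\mathcal Q$ away from $x_i$. At $x_i$ we have $(1+t\xi)^{-1}s(t)\in\mathcal Q_{x_i}$, and hence $\dot s-\xi s\in\mathcal Q_{x_i}$. The form $\psi(\dot s)$ can only have a pole at $x_i$. By the residue theorem,
\[
\mathrm{Res}_{x_i}\psi(\xi s)=\mathrm{Res}_{x_i}\psi(\dot s)=0 .
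\]
Applying this to $(x-x_i)^k\xi$ for all $k\ge0$ shows that $\psi(\xi s)$ is regular at $x_i$.

Now take $\xi\in\End(B)$ constant. The form $\psi(\xi s)$ is then regular on the whole affine line. It has at most a simple pole at $\infty$, because the $\delta_j$ differ by at most one. So it is zero. Writing $s=\sum s_j\otimes v_j$, we get $\psi(s_j\otimes v)=0$ for all $j$, $v$ and $\psi$. By the definition of $U$, this means that $s_j=0$ in $Q$.
\end{proof}

\subsection{The vanishing theorem}

From now on, $\cb$ is a pattern such that
\begin{equation}\label{eq:pattern}
\#\{j:c_{ij}>c\}=r\,\Phi(a_i-c)\qquad\text{for all }i\text{ and all }c\in\ZZ .
\end{equation}
If $m_i$ is even, the entries of row $i$ are $a_i-1$ and $a_i$, in equal numbers. If $m_i$ is odd, they are $a_i-\frac32$, $a_i-\frac12$ and $a_i+\frac12$, in the proportions $\frac18,\frac34,\frac18$. In both cases they lie in $[0,a]$ and their mean is $a_i-\frac12$.

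\begin{thm}\label{thm:vanishing}
If $r\ge\max\{112,\,80\mu d/N\}$, then $H^1(V(\cb,\bb))=0$ for a general frame $\bb$.
\end{thm}

\begin{proof}
Suppose not, and take $Q$ and $\cb'$ from Proposition~\ref{prop:descent}. Put $u=\dim Q$ and $\tau=u/a$. Let $\nu_i$ be the number of raised entries in row $i$, and let $I=\{i:\nu_i>0\}$. Then $\#I\le\sum\nu_i<u$. We will show that $\chi(Q(\cb',\bb))\ge0$, which is a contradiction.

For $i\in I$ put $\varepsilon_i=\min\{4\nu_i/r,\,2\}$. We claim that
\begin{equation}\label{eq:dominate}
\#\{j:c'_{ij}>c\}\le r\,\Phi(a_i+\varepsilon_i-c)\qquad\text{for all }c .
\end{equation}
Let $w=a_i-c$. The left side vanishes if $w\le0$, and the right side is $r$ if $w\ge2$. For $w\in\{\frac12,1,\frac32\}$, the claim follows from \eqref{eq:pattern} and the inequality
\[
\Phi(w+\varepsilon)\ge\min\{1,\ \Phi(w)+\varepsilon/4\}\qquad(\varepsilon\ge0).
\]
To check the latter, note that $\Phi(z)-z/4$ increases on $[\frac12,\frac74]$, decreases on $[\frac74,2]$, and has the same value at $\frac32$ and at $2$.

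For $i\notin I$, let $\varepsilon_i$ be a real number to be chosen below, and put
\[
\gamma_i=\lambda_i(Q,a_i+\varepsilon_i)-\lambda_i(Q,a_i)-\tau a_i\varepsilon_i-\varepsilon_i^2/2 .
\]
By \eqref{eq:chi}, \eqref{eq:pattern}, \eqref{eq:dominate} and Corollary~\ref{cor:ineq},
\begin{align}
\frac{\chi(Q(\cb',\bb))}r
&\ \ge\ \frac{\tau^2A^2}2+\sum_{i\notin I}\gamma_i-\sum_{i\in I}\Big(\tau a_i\varepsilon_i+\frac{\varepsilon_i^2}2\Big)\notag\\
&\ \ge\ \frac{\tau^2A^2}2+\sum_{i\notin I}\gamma_i-\frac{(2\tau\mu+4)\,u}r .\label{eq:key}
\end{align}
In the last step we used $a_i\le\mu/2$, $\varepsilon_i\le2$ and $\sum_{i\in I}\varepsilon_i\le4u/r$.

\smallskip
\emph{Case 1: $\tau\mu\ge\frac12$.}
Take $\varepsilon_i=0$ for $i\notin I$, so that $\gamma_i=0$. Since $a\le d/2$ and $A^2\ge N/8$,
\[
\frac{(2\tau\mu+4)u}r\le\frac{10\tau^2\mu a}r\le\frac{\tau^2N}{16}\le\frac{\tau^2A^2}2 .
\]
So \eqref{eq:key} is nonnegative.

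\smallskip
\emph{Case 2: $\tau\mu<\frac12$.}
Now $\tau a_i<\frac14$ for all $i$. We show that for each $i\notin I$ one can choose $\varepsilon_i$ such that
\begin{equation}\label{eq:gain}
\gamma_i\ge\frac{u\,a_i^2}{16a^2}.
\end{equation}

Suppose first that $h_i(Q,c)\ge1$ for some $c$ with $w=a_i-c\in\{\frac12,1,\frac32\}$. Take $\varepsilon_i=\frac18$. Then $\Phi(w+\frac18)-\Phi(w)\ge\frac7{128}$, and so
\[
\gamma_i\ge\tfrac7{128}-\tfrac1{32}-\tfrac1{128}=\tfrac1{64}.
\]
This gives \eqref{eq:gain}, because $ua_i^2/a^2=\tau a_i\cdot a_i/a<\frac14$.

Otherwise take $\varepsilon_i=-\eta$, where $\eta=a_i/(2a)\le\frac12$. Only the term with $a_i-c=2$ can contribute to $\lambda_i(Q,a_i)-\lambda_i(Q,a_i-\eta)$, and it contributes at most $u\eta^2/2$. Hence
\[
\gamma_i\ge\tau a_i\eta-\frac{(u+1)\eta^2}2\ge\frac{u\,a_i^2}{4a^2},
\]
and \eqref{eq:gain} holds again.

Next, $\sum_{i\in I}a_i^2\le u\cdot\frac\mu2\cdot a=\frac12\tau\mu a^2<\frac14a^2$. Using \eqref{eq:gain} and \eqref{eq:numerics}, we obtain
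\[
\frac{\tau^2A^2}2+\sum_{i\notin I}\gamma_i\ \ge\ \frac u{16a^2}\Big(A^2+\sum_{i\notin I}a_i^2\Big)\ \ge\ \frac{3u}{64}.
\]
The term subtracted in \eqref{eq:key} is at most $5u/112$, which is less than $3u/64$. So \eqref{eq:key} is positive.
\end{proof}

\section{The square matrix}\label{sec:matrix}

We call a sheaf \emph{acyclic} if all its cohomology groups vanish. We use two known results.
\begin{itemize}
\item A torsion-free sheaf $\Ec$ on $X$ is \emph{prioritary} if $\Ext^2(\Ec,\Ec(-R))=0$. The stack of prioritary sheaves with fixed rank at least two and fixed Chern classes is smooth and irreducible \cite[Prop.~2]{Wa98}.
\item A coherent sheaf on $\Sc$ is \emph{Ulrich} if its direct image under a finite linear projection $\Sc\to\PP^2$ is a nonzero trivial bundle. Such a sheaf has a linear free resolution on $\PP^{m-1}$ whose length is the codimension of $\Sc$ \cite[Prop.~2.1]{ESW03}.
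\end{itemize}
The passage from the vanishing of $H^1$ to an Ulrich sheaf follows the strategy of Coskun and Huizenga \cite{CH18,CH20}.

\begin{lem}\label{lem:bundle}
Let $r$ be as in Theorem~\ref{thm:vanishing}, and put $H_0=d\ell-\sum m_iE_i$. There is a vector bundle $\Gc$ of rank $r$ on $X$ such that $\Gc$ and $\Gc(-H_0)$ are acyclic.
\end{lem}

\begin{proof}
Put $L=\Oc_X((a-1)\ell)$ and let $\bb$ be a general frame. Let $\Ec\subset L\otimes B$ be the subsheaf that equals $\bigoplus_jL(-c_{ij}E_i)\,b_{ij}$ near the fibre over $x_i$, equals $\bigoplus_jL(-\delta_j\pi^{-1}(\infty))\otimes v_j$ near the fibre over $\infty$, and equals $L\otimes B$ elsewhere. It is locally free, with $\pi_*\Ec=V(\cb,\bb)$ and
\[
\frac{c_1(\Ec)}r=(a-1)\ell-\frac{1-e}2R-\sum\Big(a_i-\frac12\Big)E_i=\frac{K_X+H}2 .
\]
On each smooth fibre $\Ec$ restricts to $\Oc(a-1)^r$. On the two components of the fibre over $x_i$, its summands have degrees $c_{ij}\ge0$ and $a-1-c_{ij}\ge-1$. Hence $R^1\pi_*\Ec=0$, and Theorem~\ref{thm:vanishing} gives $H^1(\Ec)=H^2(\Ec)=0$. Moreover $\Ec|_{E_o}=\bigoplus_j\Oc(-\delta_j)$, which is trivial if $e=1$.

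Fix a smooth fibre $R_0$. If $H^0(\Ec)\ne0$, choose a general point $z$ and a surjection $\Ec\to\kk_z$ that is nonzero on global sections. Passing to the kernel lowers $h^0$ by one and keeps $h^1=h^2=0$. After finitely many steps we reach an acyclic torsion-free sheaf $\Ec'$. It agrees with $\Ec$ outside a finite set $Z$ disjoint from $R_0\cup E_o$.

There is no nonzero map $\Oc(a-1)^r\to\Oc(a-3)^r$ on a general fibre. By Serre duality, the groups $\Ext^2(\Ec',\Ec'(-R))$, $\Ext^2(\Ec',\Ec')$ and $H^2(\mathcal Hom(\Ec',\Ec'))$ therefore vanish. So $\Ec'$ is prioritary, its deformations are unobstructed, and the map
\[
\Ext^1(\Ec',\Ec')\longrightarrow H^0(\mathcal Ext^1(\Ec',\Ec'))
\]
is surjective. At a point of $Z$ with local coordinates $z_1,z_2$, the sheaf $\Ec'$ is the cokernel of the column $(z_1,z_2,0,\dots,0)$ of length $r+1$. Hence it has a one-parameter deformation that is given at each such point, to first order in $t$, by $(z_1,z_2,t,0,\dots,0)$. The third entry is then $t$ times a unit, so the general member of this deformation is locally free.

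Let $\mathcal P$ be the stack of vector bundles with the rank and Chern classes of $\Ec'$ that restrict to $\Oc(a-1)^r$ on $R_0$ and, if $e=1$, are trivial on $E_o$. It is open in the stack of prioritary sheaves, hence irreducible. We have just seen that its acyclic members form a nonempty open substack.

The operation $\Gc\mapsto\Gc^\vee(K_X+H)$ is an involution of $\mathcal P$. It preserves the Chern classes because $c_1=\frac r2(K_X+H)$. It preserves the conditions on $R_0$ and $E_o$ because $K_X+H$ has degrees $2a-2$ and $e-1$ on these curves. So there is a $\Gc\in\mathcal P$ such that both $\Gc$ and $\Gc^\vee(K_X+H)$ are acyclic. By Serre duality, $\Gc(-H)$ is acyclic.

If $e=0$, then $H_0=H$ and we are done. If $e=1$, then $H_0=H+E_o$, and we conclude from the exact sequence
\[
0\to\Gc(-H_0)\to\Gc(-H)\to\Oc_{E_o}(-1)^r\to0. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $f:\PP^2\dashrightarrow\Sc\subset\PP^{m-1}$ satisfy \textup{(A1)} and \textup{(A2)}. For every multiple $r$ of $8$ with $r\ge\max\{112,\,80\mu d/N\}$, the surface $\Sc$ carries an Ulrich sheaf of rank $r\deg(f)$.
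\end{thm}

\begin{proof}
The simple base points are handled by pull-back, as in \cite{Ki16}. Let $\rho:X'\to X$ be their successive blow-up. Then $f$ induces a morphism $g:X'\to\Sc$, and
\[
\Oc_{X'}(1):=g^*\Oc(1)=\rho^*\Oc_X(H_0)\otimes\omega_{X'/X}^{-1}.
\]
Let $\Gc'=\rho^*\Gc$, with $\Gc$ as in Lemma~\ref{lem:bundle}. Since $R\rho_*\Oc_{X'}=R\rho_*\omega_{X'/X}=\Oc_X$, both $\Gc'$ and $\Gc'(-1)$ are acyclic.

Let $\varphi:X'\to\PP^2$ be the composite of $g$ with a finite linear projection. The complex $R\varphi_*\Gc'(1)$ has no cohomology when twisted by $\Oc(-1)$ or by $\Oc(-2)$. By Beilinson's theorem it is a direct sum of shifts of $\Oc_{\PP^2}$. As $\varphi$ has degree $N$, we get $\varphi_*\Gc'(1)\cong\Oc_{\PP^2}^{rN}$. Thus $\Fc=g_*\Gc'(1)$ is Ulrich, of rank $r\deg(f)$.
\end{proof}

For $m=4$ this gives our main result on implicitization. Recall that a \emph{moving plane} following $f$ is a linear form $\sum h_iT_i$, with $h_i\in\kk[x,y]$, such that $\sum h_if_i=0$.

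\begin{cor}\label{cor:main}
Let $f:\PP^2\dashrightarrow\Sc\subset\PP^3$ satisfy \textup{(A1)} and \textup{(A2)}, and let $F$ be the implicit equation of $\Sc$. For every $r$ as in Theorem~\ref{thm:main}, there is an $rN\times rN$ matrix $M$ of linear forms with
\[
\det M=F^{\,r\deg(f)} .
\]
Its columns are the coefficient vectors of moving planes following $f$, with respect to $rN$ linearly independent polynomials in $x,y$. For the smallest admissible $r$, the size of $M$ is at most
\[
\max\{112N,\ 8N+80\mu d\}\ \le\ 112\,d^2 .
\]
\end{cor}

\begin{proof}
The linear resolution of $\Fc$ has the form
\[
0\to\Oc_{\PP^3}(-1)^{rN}\xrightarrow{\ M\ }\Oc_{\PP^3}^{rN}\to\Fc\to0 .
\]
The determinant of $M$ has degree $rN$ and vanishes only on $\Sc$. After scaling a column, it equals $F^{r\deg(f)}$.

Trivialize $\Gc'(1)$ at the generic point of $X'$ and clear denominators. The basis of $H^0(\Fc)=H^0(\Gc'(1))$ becomes a linearly independent family $s_j\in\kk[x,y]^r$ with $\sum_js_jM_{jl}(f)=0$ for every $l$. For large $\kappa$, the $\kk[x,y]$-linear map $(w_1,\dots,w_r)\mapsto\sum_kx^{\kappa k}w_k$ is injective on the $\kk$-span of the $s_j$. The images of the $s_j$ are the required polynomials. The last inequality follows from $N\le d^2$ and $\mu\le d$.
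\end{proof}

In higher codimension, Theorem~\ref{thm:main} and \cite[Th.~0.3]{ESW03} express the power $r\deg(f)$ of the Chow form of $\Sc$ as the determinant of a matrix of linear forms in the Pl\"ucker coordinates.

\section{The special case of proper parametrizations}\label{sec:proper}

If $f$ is birational onto $\Sc$, the base points cannot make $N$ too small compared with $d$. This removes the degree from our bound.

\begin{cor}\label{cor:uniform}
Let $f$ be birational onto $\Sc$ and satisfy \textup{(A1)} and \textup{(A2)}. Then $\Sc$ carries an Ulrich sheaf of rank $r$ for every multiple $r$ of $8$ with
\[
r\ge\max\{112,\ 80\mu^{3/2}+240\mu^2/N\},
\]
and in particular for $r=200\mu^2$. If $\Sc\subset\PP^3$, then $F^{200\mu^2}$ is the determinant of a square matrix of moving planes.
\end{cor}

\begin{proof}
On the resolution of the base points, a general member of the linear system is smooth and maps birationally onto a curve of degree $N$. Its genus is therefore at most $(N-1)(N-2)/2$. The adjunction formula gives
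\[
N(N-3)\ \ge\ N-3d+\sum_p\mathrm{mult}(p)\ \ge\ N-3d+\frac{d^2-N}\mu .
\]
Hence $d(d-3\mu)\le\mu N^2$, and so $d\le3\mu+N\sqrt\mu$. It follows that
\[
80\mu d/N\le80\mu^{3/2}+240\mu^2/N\le200\mu^2 .
\]
Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.
\end{proof}

An Ulrich sheaf on a smooth surface is locally free. So the blow-up of $\PP^2$ at any finite set of points, embedded by a very ample class $d\ell-\sum m_iE_i$ with all $m_i\le\mu$, has an Ulrich bundle of rank $200\mu^2$.

\begin{rem}\label{rem:noether}
Condition (A2) restricts the parametrization but not the surface, by a classical argument of Noether. Resolve $f$ by a sequence of blow-ups, and suppose that some centre is infinitely near to $p\in\PP^2$. Blow up two further general points, and contract the three sides of the triangle they form with $p$. This presents the surface as a blow-up of a new plane. The three sides contract to points of that plane, and the centres in the first neighbourhood of $p$ become points of it as well. So the number of infinitely near centres drops, and after finitely many steps there are none.

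Consequently every rational surface over $\kk$, in any projective embedding, carries an Ulrich sheaf. The reparametrization may increase $d$ and $\mu$ considerably.
\end{rem}

\section{Examples}\label{sec:examples}

\begin{exmp}
Let $G_1,G_2$ be general ternary forms of degree $k\ge4$, and let $\mu\ge3$. Take four general elements $f_i$ of degree $d=\mu k+1$ in the ideal $(G_1,G_2)^\mu$. There are $k^2$ base points, each of multiplicity $\mu$, and $N=2\mu k+1$.

The base ideal needs four generators at each base point, so every syzygy of the $f_i$ vanishes there. The matrices of \cite{BJ03,BDD09} are therefore not of full rank in any degree. The blow-up of the base points is a divisor of type $(1,k)$ in $\PP^1\times\PP^2$, polarized by $\Oc(\mu,1)$. This polarization has $h^1=\mu\binom{k-2}2$, so Casnati's theorem does not apply either. Since $d\le N$, Corollary~\ref{cor:main} gives a square representation of exponent $80\mu$ for every $k$.
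\end{exmp}

\begin{exmp}
The exponent cannot always be one, even for $\mu=1$. The cubic surface with a singularity of type $E_6$ is parametrized by plane cubics with six simple base points. Its equation is not a $3\times3$ determinant of linear forms \cite[Sect.~9.3]{Do12}.
\end{exmp}

\begin{exmp}\label{ex:three}
Corollary~\ref{cor:uniform} has no analogue for arbitrary surfaces or for rational threefolds. Let $G$ be a general form of degree $N$ in $T_1,\dots,T_4$. Matrices of linear forms of size $kN$ depend on $4k^2N^2$ parameters, and $G$ depends on more than $N^3/6$. So $G^k$ is not a linear determinant for $k\le\sqrt{N/24}$.

Now let $G'$ be general of degree $N-1$. The hypersurface $T_5G'+G=0$ in $\PP^4$ is properly parametrized by $(T_1G':\dots:T_4G':-G)$, and the base scheme is a smooth curve. Setting $T_5=0$ shows that every square representation of this hypersurface has exponent greater than $\sqrt{N/24}$.
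\end{exmp}

\section{Final remarks}\label{sec:final}

Compared with the methods recalled in the introduction, the construction has the following advantages.
\begin{itemize}
\item The matrix is both square and linear, and its determinant has no extraneous factor.
\item The base points need not be local complete intersections, and they need not impose independent conditions.
\item The size has the best possible order. A square representation has size at least $\deg(\Sc)$. For proper parametrizations with bounded $\mu$ we are within a constant factor of this. The order $d^2$ is already necessary without base points.
\end{itemize}
It also has limitations.
\begin{itemize}
\item The constants are large, and the proof of Lemma~\ref{lem:bundle} uses a deformation argument. We obtain an existence theorem and not a practical algorithm.
\item Infinitely near multiple points are only reached through Remark~\ref{rem:noether}, which loses control of $d$ and $\mu$.
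\item We have not decided whether the dependence on $\mu$ is necessary. We know no rational surface without an Ulrich sheaf of rank two; compare \cite{AC26}.
\end{itemize}

\end{document}
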